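\documentclass[prd,preprint,eqsecnum,amsmath,amssymb,nofootinbib]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Hawking correlation peaks in Bose-Einstein condensates for an arbitrary flow:\\ line shapes, uniform bounds, and recovery of the profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The density-density correlation function of a one-dimensional acoustic black hole is obtained analytically, using quantum field theory in curved space, for an arbitrary stationary flow and to all orders in backscattering. Far from the horizon it reduces to three peaks. We find their areas and wings exactly and bound their shapes uniformly in the profile. For the asymptotic speeds used in earlier numerical work, the height of the main peak lies between $0.989$ and $1.025$ times its value without backscattering, for every monotonic profile. We also solve the uniqueness problem in the opposite direction. When the density or the coupling is uniform, the two peaks connecting opposite sides of the horizon determine the sound speed everywhere, including inside the black hole. The main peak and the Hawking spectrum together do not.
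\end{abstract}
\maketitle

\section{Introduction}

Long-wavelength sound in a moving fluid obeys the wave equation of a massless scalar field in a curved spacetime~\cite{unruh81,lrr}. If the flow passes from subsonic to supersonic, that spacetime contains a black hole, and Hawking's argument~\cite{hawking} predicts that phonons are created in pairs. One member of each pair escapes upstream while its partner is carried into the supersonic region.

Both regions are accessible in the laboratory. It was shown in Ref.~\cite{bffrc}, with backscattering neglected, that in a Bose-Einstein condensate (BEC) the pairs produce a negative peak in the density-density correlation function across the horizon. Microscopic calculations confirmed this peak and revealed two weaker ones~\cite{cfrbf,mp,rpc}. The main peak has since been observed~\cite{exp}.

Anderson, Balbinot, Fabbri and Parentani~\cite{abfp} showed that quantum field theory in curved space gives all three peaks once backscattering is kept. Their calculation was numerical, for an arctangent profile, and used an infrared cutoff. They found that the main peak changes by about $10\%$ or less. They also found a maximum on each side of the peak that lies inside the horizon.

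Later work showed that the cutoff can be removed and gave the zero-frequency scattering coefficients for general flows~\cite{ir,cw}. A sum rule for the correlations was studied in Ref.~\cite{lrcp}. The most complete analytic description of the peaks that we know of is Ref.~\cite{fine}. It treats one solvable profile and gives each peak to leading nontrivial order in the variation of the sound speed. In Ref.~\cite{traces} two profiles with the same surface gravity and asymptotic speeds were compared numerically, and their peaks were found to differ.

This leaves two questions: which properties of the peaks hold for all flows, and how much about the flow the peaks reveal. We answer both within the hydrodynamic theory of Ref.~\cite{abfp}. For the first, we derive exact line shapes and bound them in terms of the total variation of the profile alone. The bounds on the main peak are optimal to second order. We also prove the existence of the two flanking maxima. For the second, we prove that the two peaks across the horizon determine the profile on both sides, and we construct different flows with identical main peak and Hawking spectrum. Earlier inverse results concern exterior potentials or metrics~\cite{inverse,eskin} or analogue cosmologies~\cite{sf}. The difficulty here is that exterior and interior scattering are superposed in the same peak and must be separated.

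Several of our tools are standard. These are the Bremmer series~\cite{bremmer}, transfer matrix bounds of the type given by Visser~\cite{visser}, and the uniqueness argument of Zakharov-Shabat inverse scattering~\cite{zs}. The separation of the two regions uses the nonanalyticity of $|\omega|$, in the manner of antilocality theorems~\cite{sg}.

Section II recalls the equations for the fluctuations, and Sec.~III specifies the flows. The Unruh state is described in Sec.~IV and the modes in Sec.~V. The correlation function is derived in Sec.~VI, and its mode integrals are evaluated in Sec.~VII. The results are in Sec.~VIII and the conclusions in Sec.~IX.

\section{Condensate fluctuations and the analogue metric}

Consider a one-dimensional condensate of atoms of mass $m$, with linear density $n(x)$, velocity $-v_0(x)$ and sound speed $c(x)$. Stationarity requires $nv_0$ to be constant. On scales much larger than the healing length, the density and phase fluctuation operators obey
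\be
n_1=-\frac{\hbar n}{mc^2}(\partial_T-v_0\partial_x)\theta_1 ,\qquad
\partial_Tn_1+\partial_x\Big(\frac{\hbar n}{m}\partial_x\theta_1-v_0n_1\Big)=0 ,
\label{hydro}
\ee
where $T$ is the laboratory time. Equivalently, $\theta_1$ solves the massless Klein-Gordon equation, with no transverse dependence, for the line element
\be
\frac{n}{mc}\left[-c^2dT^2+(dx+v_0dT)^2+dx_\perp^2\right].
\ee
We study
\be
G_2(x,x')=\tfrac12\langle\{n_1(T,x),n_1(T,x')\}\rangle ,\qquad x'<x .
\ee
A prime always denotes evaluation at $x'$.

\section{The model}

We take $c$ and $v_0$ to be positive $C^1$ functions, smooth on each of $x\ge0$ and $x\le0$. Their first four derivatives are integrable and their limits at $\pm\infty$ are positive. The difference $c-v_0$ has the sign of $x$ and has nonzero limits. Its slope at $x=0$ is the surface gravity $\kappa>0$. The exterior $x>0$ is called $R$ and the interior $x<0$ is called $L$.

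Introduce the null coordinates
\be
u=T-\int^x\frac{dy}{c-v_0},\qquad v=T+\int^x\frac{dy}{c+v_0},\qquad s=v-u .
\ee
The constants are chosen so that $v$ and $u+\kappa^{-1}\ln|x|$ are continuous at $x=0$. Then the Kruskal coordinate $U=\mp e^{-\kappa u}/\kappa$, with the upper sign in $R$, is regular there. In each region $s$ is twice the tortoise coordinate and runs from $-\infty$ at the horizon to $+\infty$. It is fixed up to one translation common to both regions. A dot will denote $d/ds$.

The scattering is governed by
\be
\zeta=\frac12\ln\frac{cv_0}{(cv_0)_{x=0}},\qquad q=\dot\zeta .
\ee
There is one function $q_R(s)$ outside and another, $q_L(s)$, inside. By our assumptions each is integrable together with its first three derivatives, and all of these are $O(e^{\kappa s})$ as $s\to-\infty$. In each region we set
\be
Z=\int q\,ds,\qquad Q=\int|q|\,ds,\qquad C=\cosh Q,\qquad S=\sinh Q .
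\ee
A flow is called monotonic if $\zeta$ is monotonic in $x$. Then $q_R$ and $q_L$ have opposite signs and $Q=|Z|$.

In null coordinates Eqs.~\eqref{hydro} give $\partial_u(e^{-2\zeta}\partial_v\theta_1)+\partial_v(e^{-2\zeta}\partial_u\theta_1)=0$. With
\be
a=\sqrt{\frac{\hbar n}{mc}}\,\partial_u\theta_1,\qquad
b=-\sqrt{\frac{\hbar n}{mc}}\,\partial_v\theta_1,\qquad
w_\pm=\frac1{c\pm v_0},
\ee
one finds
\be
\partial_va=qb,\qquad \partial_ub=-qa,\qquad
n_1=-\sqrt{\frac{\hbar n}{mc}}\,(w_-a-w_+b).
\label{first}
\ee
The rescaled field $\theta^{(2)}=\sqrt{\hbar n/mc}\;\theta_1$ obeys $4\partial_u\partial_v\theta^{(2)}=V_{\rm eff}\theta^{(2)}$ with $V_{\rm eff}=4(\dot q-q^2)$. For uniform density this is the potential of Ref.~\cite{abfp}.

When the density is uniform, $v_0$ is constant and the profile is recovered from $q$ by
\be
\zeta=\int_{-\infty}^sq,\qquad c=v_0e^{2\zeta},\qquad x=v_0\int_{-\infty}^s\sinh2\zeta .
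\label{recover}
\ee
Conversely, take smooth functions $q_R>0>q_L$, integrable with their derivatives, that equal $\pm\varepsilon e^{\kappa s}$ near $s=-\infty$. Then Eq.~\eqref{recover} defines a smooth monotonic flow with surface gravity $\kappa$.

As an example we use the monotonic flows of uniform density with the speeds of Ref.~\cite{abfp}: $v_0=3/4$, $c(+\infty)=1$ and $c(-\infty)=1/2$. We call them the reference flows. For all of them
\be
C_R^2=\tfrac{49}{48},\qquad S_R^2=\tfrac1{48},\qquad C_L^2=\tfrac{25}{24},\qquad S_L^2=\tfrac1{24}.
\ee

\section{The Unruh state}

Let $a_H(u)$ and $a_P(u)$ be the values of $a$ on the parts of the past horizon bordering $R$ and $L$. Let $b_I(v)$ be the value of $b$ at past null infinity. The Unruh state~\cite{unruh76} is the vacuum with respect to $U$ on the past horizon and with respect to $v$ at past null infinity.

For $y=U$ or $v$, the symmetrized correlator of $\partial_y\theta^{(2)}$ is $-1/[4\pi(y-y')^2]$. Changing from $U$ to $u$ gives, as functions of the delay $\tau$,
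\be
4\pi\langle a_Ha_H\rangle=4\pi\langle a_Pa_P\rangle=W+N,\qquad
4\pi\langle a_Ha_P\rangle=K,\qquad
4\pi\langle b_Ib_I\rangle=W .
\label{state}
\ee
The field $b_I$ is uncorrelated with $a_H$ and $a_P$. The three functions are
\be
W=-{\rm Pf}\frac1{\tau^2},\qquad
K=\frac{\kappa^2}{4\cosh^2(\kappa\tau/2)},\qquad
N=\frac1{\tau^2}-\frac{\kappa^2}{4\sinh^2(\kappa\tau/2)},
\ee
where Pf is the finite part. With $\hat F(\omega)=\int e^{i\omega\tau}F\,d\tau$ and $\eta=e^{-\pi|\omega|/\kappa}$,
\be
\hat W=\pi|\omega|,\qquad
\hat K=\frac{\pi\omega}{\sinh(\pi\omega/\kappa)},\qquad
\hat N=\eta\hat K,\qquad
2\hat W+\hat N=\hat K/\eta .
\label{hats}
\ee
Both $K$ and $N$ are positive with integral $\kappa$, and $N\le N(0)=K(0)/3$.

An overline will denote the average over $\omega$ with weight $\hat K$. Expanding $1/\sinh$ in exponentials gives
\be
\overline{\eta}=\tfrac13,\qquad \overline{\eta^2}=1-8/\pi^2 .
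\label{avg}
\ee

\section{Mode functions}

For $a=e^{-i\omega u}A(s)$ and $b=e^{-i\omega v}B(s)$, Eq.~\eqref{first} becomes $\dot A=qe^{-i\omega s}B$ and $\dot B=qe^{i\omega s}A$. The matrix that carries $(A,B)$ across an interval of $s$ is
\be
M=\begin{pmatrix}\alpha^*&\beta^*\\ \beta&\alpha\end{pmatrix},\qquad |\alpha|^2-|\beta|^2=1 .
\ee
Iteration gives $\alpha=1+J_2+J_4+\dots$ and $\beta=J_1+J_3+\dots$, where
\be
J_l=\int_{s_1<\dots<s_l}q(s_1)\cdots q(s_l)\,e^{i\omega(s_l-s_{l-1}+\dots\pm s_1)}\,d^ls .
\label{series}
\ee
The subscripts $<$ and $>$ will refer to the intervals $(-\infty,s)$ and $(s,\infty)$. The subscripts $R$ and $L$ refer to a whole region.

Each amplitude $F$ used below is the Fourier transform of a real kernel, which is a multiple of $\delta(\tau)$ plus an integrable function. Let $\|F\|$ be the total variation of the kernel. Then $|F|\le\|F\|$ and $\|FG\|\le\|F\|\,\|G\|$. Since $\|J_l\|\le Q^l/l!$,
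\be
\|\alpha-1\|\le C-1,\qquad \|\beta\|\le S,\qquad \|\beta-\hat q\|\le S-Q .
\label{norms}
\ee
For odd $l$, translating $q$ translates the kernel of $J_l$. Derivatives of this kernel therefore act on the factors $q$ by the product rule. In particular the kernel of $\beta_L$ has three integrable derivatives.

We call $F$ \emph{causal} if its kernel is supported in $\tau\ge0$. It then extends to a bounded holomorphic function in the upper half plane. If $F$ and $F^*$ are both causal, $F$ is constant.

The alternating sum in Eq.~\eqref{series} is positive for even $l$, and lies in $[s_1,s_l]$ for odd $l$. Hence $\alpha$, $\chi\equiv e^{i\omega s}\beta_<^*$ and $e^{-i\omega s}\beta_>$ are causal. The mode equations give
\be
\dot\alpha_<=q\chi,\qquad \dot\chi=i\omega\chi+q\alpha_< ,
\label{chi}
\ee
so the derivative of $|\alpha_<|^2-|\chi|^2$ is $2\,{\rm Im}\,\omega\,|\chi|^2$. Thus $|\alpha|\ge1$ in the closed upper half plane.

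A theorem of Paley and Wiener~\cite{pw} states that if $1$ plus the transform of a function in $L^1(0,\infty)$ has no zero in that half plane, its reciprocal has the same form. Therefore $1/\alpha$ is causal.

The exterior transmission and reflection amplitudes are
\be
t=1/\alpha_R,\qquad r=-\beta_R/\alpha_R,\qquad |t|^2+|r|^2=1 .
\ee
The gray-body factor is $\Gamma=|t|^2$. From Eq.~\eqref{norms}, $|t|\ge1/C_R$ and $|r|\le S_R/C_R$.

Regularity at the horizon gives more analyticity. For odd $l$ and ${\rm Im}\,\omega\ge0$, the exponential in Eq.~\eqref{series} is bounded by $e^{-s_1{\rm Im}\,\omega}$. Since $q=O(e^{\kappa s})$,
\be
\beta_L\ \text{and}\ r\ \text{are holomorphic for}\ 0<{\rm Im}\,\omega<\kappa
\label{strip}
\ee
and continuous up to the real axis.

Finally, by Eq.~\eqref{chi} the ratio $\rho=\chi/\alpha_<$ satisfies
\be
\dot\rho=i\omega\rho+q(1-\rho^2),\qquad \ln\alpha_<=\int_{-\infty}^sq\rho .
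\label{ricc}
\ee
For real $\omega$, Eq.~\eqref{norms} gives $|\rho|\le\tanh Q_<$, and so
\be
|\ln\alpha|\le\ln C .
\label{phase}
\ee

\section{Density correlations}

At frequency $\omega$ the wave crossing the future horizon is $b_0=ra_H+tb_I$. The combination $w_-a-w_+b$ equals $fa_H+gb_0$ in $R$ and $fa_P+gb_0$ in $L$, where
\be
f=w_-e^{-i\omega u}\alpha_<^*-w_+e^{-i\omega v}\beta_<,\qquad
g=w_-e^{-i\omega u}\beta_<^*-w_+e^{-i\omega v}\alpha_< .
\ee
In $R$ the relation $M_<=M_>^{-1}M_R$ gives
\be
M_<\begin{pmatrix}1\\ r\end{pmatrix}=t\begin{pmatrix}\alpha_>\\-\beta_>\end{pmatrix},\qquad
M_<\begin{pmatrix}r^*\\ 1\end{pmatrix}=t^*\begin{pmatrix}-\beta_>^*\\ \alpha_>^*\end{pmatrix}.
\label{jost}
\ee
It follows that
\begin{align}
h&\equiv f+rg=t\,e^{-i\omega u}\left(w_-\alpha_>+w_+e^{-i\omega s}\beta_>\right),\label{hdef}\\
k&\equiv g+r^*f=-t^*e^{-i\omega v}\left(w_+\alpha_>^*+w_-e^{i\omega s}\beta_>^*\right).
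\end{align}
Write
\be
G_2=\frac{\hbar}{4\pi m}\sqrt{\frac{nn'}{cc'}}\;{\cal G},\qquad
{\cal G}=\int_{-\infty}^\infty\frac{d\omega}{2\pi}\,\hat{\cal G}.
\ee
Using Eq.~\eqref{state} and $rh^*+|t|^2g^*=k^*$, we obtain for the three placements of the points
\begin{align}
\hat{\cal G}_{RR}&=\hat W\,(f'h^*+g'k^*)+\hat N\,h'h^*,\\
\hat{\cal G}_{LR}&=\hat W\,g'k^*+\hat K\,(f'+\eta rg')\,h^*,\label{GLR}\\
\hat{\cal G}_{LL}&=\hat W\,(f'f^*+g'g^*)+\hat N\,(f'f^*+|r|^2g'g^*)+\hat K\,(r^*f'g^*+rg'f^*).
\end{align}
Every factor is bounded at $\omega=0$, so the infrared finiteness established in Ref.~\cite{ir} is manifest.

\section{Evaluation of the mode integrals}

The terms containing $\hat K$ or $\hat N$ converge exponentially. Only those containing $\hat W$ need attention.

\subsection{At least one point outside the horizon}

We have $g'k^*=e^{i\omega(v-v')}\hat\mu$, where
\be
\hat\mu=t\,(w_+'\alpha_<'-w_-'\chi')\,(w_+\alpha_>+w_-e^{-i\omega s}\beta_>)
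\ee
is causal. At equal times $v>v'$, so
\be
\int\frac{d\omega}{2\pi}\,\hat Wg'k^*=-\int_{\tau\ge0}\frac{\mu(\tau)\,d\tau}{(v-v'+\tau)^2}.
\label{vac}
\ee
This converges absolutely and is bounded by $\|\hat\mu\|/(v-v')^2$.

When both points are outside, $f'^*h$ is $e^{i\omega(u'-u)}$ times a causal amplitude, and $u'>u$. The remaining term therefore has the same form. No subtraction is needed in either case.

\subsection{Both points inside the horizon}

Here we need the modes at large frequency. The function
\be
\rho_0=\frac{q}{-i\omega}-\frac{\dot q}{(-i\omega)^2}+\frac{\ddot q-q^3}{(-i\omega)^3}
\ee
solves Eq.~\eqref{ricc} up to a term whose $L^1(ds)$ norm is $O(\omega^{-3})$. Since $|\rho|<1$, Gronwall's inequality gives $\rho=\rho_0+O(\omega^{-3})$ uniformly in $s$. Hence, uniformly in $s$,
\be
\alpha_<=1+\frac{\alpha_1(s)}\omega+\frac{\alpha_2(s)}{\omega^2}+O(\omega^{-3}),\qquad
e^{-i\omega s}\beta_<=\frac{\beta_1(s)}\omega+\frac{\beta_2(s)}{\omega^2}+O(\omega^{-3}).
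\label{uv}
\ee
As $s\to\infty$, the coefficients $\alpha_{1,2}$ converge and $\beta_{1,2}\to0$.

The term $\hat W(f'f^*+g'g^*)$ contains four phases $e^{-i\omega(y'-y)}$, with $y\in\{u,v\}$ and $y'\in\{u',v'\}$. Following the idea of Ref.~\cite{abfp}, we subtract for $|\omega|>1$ the expression formed from the explicit terms in Eq.~\eqref{uv}.

The subtracted terms are multiples of $|\omega|\omega^{-l}e^{-i\omega(u'-u)}$ and $|\omega|\omega^{-l}e^{-i\omega(v'-v)}$ with $0\le l\le4$. Their coefficients are bounded away from the horizon. Integration by parts shows that their integrals, taken as distributions, are finite for $x\ne x'$ and are $O(1/(x-x'))$ at large separation.

In what remains, the coefficient of each phase is uniformly $O(1/(1+\omega^2))$. It therefore converges in $L^1(d\omega)$ as $s,s'\to\infty$. For the two phases that mix $u$ and $v$, the subtraction disappears in this limit because $\beta_{1,2}\to0$.

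\subsection{Points far from the horizon}

Let $|x|$, $|x'|$ and $x-x'$ tend to infinity. The terms of the form~\eqref{vac} and the subtracted terms vanish. In the others, dominated convergence lets us replace $M_<$ by $M_R$ or $M_L$, and $M_>$ by the identity.

When the points are on the same side, $|u-u'|$, $v-v'$ and $v-u'=v-v'+s'$ all diverge. The terms with these phases vanish by the Riemann-Lebesgue lemma. We are left with
\begin{align}
{\cal G}_{RR}&=o(1),\nonumber\\
{\cal G}_{LR}&=w_-w_-'\,P_1(u'-u)-w_-w_+'\,P_2(v'-u)+o(1),\label{far}\\
{\cal G}_{LL}&=-w_-w_+'\,P_3(v'-u)+o(1).\nonumber
\end{align}
The three line shapes are given by
\be
\hat P_1=\hat K\,X\,t^*,\qquad \hat P_2=\hat K\,Y\,t^*,\qquad \hat P_3=\hat K\,X^*Y/\eta ,
\label{P}
\ee
where
\be
X=\alpha_L^*+\eta\,r\beta_L^*,\qquad Y=\beta_L+\eta\,r\alpha_L,\qquad |X|^2-|Y|^2=1-\eta^2|r|^2 .
\label{XY}
\ee

\section{Results}

Equation~\eqref{far} shows that no flow has more than three peaks in the far region. The main peak $P_1$ correlates a Hawking phonon with its partner. The peaks $P_2$ and $P_3$ correlate these two, respectively, with a phonon travelling along the flow. Without backscattering $P_1=K$ and $P_2=P_3=0$, which is the result of Ref.~\cite{bffrc}.

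\subsection{Areas and shapes}

Let $p$ be the kernel of $\alpha_L\beta_L$. By Eq.~\eqref{hats},
\be
\hat P_3=(2\hat W+\hat N+\hat N|r|^2)\,\hat p+\hat K\,(r\alpha_L^2+r^*\beta_L^2).
\label{P3}
\ee
Each $P_i$ is thus a sum of convolutions of $K$ or $N$ with kernels of finite norm, except for the term in $P_3$ containing
\be
(W*p)(\tau)=-\int_0^\infty\frac{p(\tau+y)+p(\tau-y)-2p(\tau)}{y^2}\,dy .
\label{Wp}
\ee
This is integrable because $p$ has two integrable derivatives. Hence each $P_i$ is integrable, with area $\hat P_i(0)$.

At zero frequency $\alpha=\cosh Z$ and $\beta=\sinh Z$, in agreement with Ref.~\cite{ir}. Set $\Delta=Z_R-Z_L$ and $\Gamma_0=1/\cosh^2Z_R$. Then
\be
\int(P_1,P_2,P_3)\,d\tau=\kappa\Gamma_0\,(\cosh\Delta,\,-\sinh\Delta,\,-\sinh\Delta\cosh\Delta).
\label{areas}
\ee
For uniform density $\Delta>0$, and the integrated peaks enter $G_2$ with the signs $(-,+,-)$ seen in Ref.~\cite{abfp}. For uniform coupling, $c^2\propto n$, one has $\Delta<0$ and the signs are $(-,-,+)$.

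From here through Sec.~\ref{wings} we assume $C_R,C_L<2$. For a monotonic flow this allows $cv_0$ to change by a factor of up to $13.9$ on each side. The geometric series $t=\sum_l(1-\alpha_R)^l$ then gives
\be
\|t-1\|\le\gamma-1,\qquad \gamma=1/(2-C_R).
\ee
Inserting this and Eq.~\eqref{norms} into Eqs.~\eqref{P} and~\eqref{P3} yields
\begin{align}
\int|P_1-K|\,d\tau&\le\kappa\left(\gamma C_L-1+\gamma^2S_LS_R\right),\nonumber\\
\int|P_2-K*q_L+N*q_R|\,d\tau&\le\kappa\left(\gamma S_L+\gamma^2C_LS_R-Q_L-Q_R\right),\label{shapes}\\
\int|P_3-(2W+N)*p+K*q_R|\,d\tau&\le\kappa\left[\gamma(C_L^2+S_L^2)S_R+\gamma^2C_LS_LS_R^2-Q_R\right].\nonumber
\end{align}
Also $\int|p-q_L|\,d\tau\le C_LS_L-Q_L$. The secondary peaks are therefore filtered images of the gradients $q_R$ and $q_L$.

For every reference flow the three errors in Eq.~\eqref{shapes} are below $0.062\kappa$, $0.011\kappa$ and $0.019\kappa$. The corresponding areas are $1.039\kappa$, $-0.346\kappa$ and $-0.367\kappa$.

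\subsection{Height of the main peak}

Let ${\cal H}=\max P_1/K(0)$ be the height relative to its value without backscattering. By the Cauchy-Schwarz inequality,
\be
|Xt^*|\le C_L|t|+\eta S_L|r|\le\sqrt{C_L^2+\eta^2S_L^2}.
\ee
Averaging, and using Eq.~\eqref{avg} and the concavity of the square root, gives
\be
{\cal H}\le\sqrt{1+(2-8/\pi^2)\,S_L^2}.
\label{upper}
\ee
This bound holds for every flow and does not involve the exterior profile.

For a monotonic flow there is also a lower bound. We use
\be
P_1(0)/K(0)=\overline{{\rm Re}(\alpha_Lt)}+\overline{\eta\,\beta_L^*\,rt^*}.
\ee
In the first term $|\alpha_Lt|\ge1/C_R$, and Eq.~\eqref{phase} gives $|\arg(\alpha_Lt)|\le\ln(C_LC_R)<\pi/2$. In the second term $\|rt^*+\hat q_R\|\le\gamma^2S_R-Q_R$. The kernel of $\beta_L$ has the sign of $q_L$, so the kernel of $-\beta_L^*\hat q_R$ is nonnegative. Since $N>0$, its contribution is nonnegative too. Therefore
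\be
{\cal H}\ge\frac{\cos\ln(C_LC_R)}{C_R}-\frac{S_L}3\left(\gamma^2S_R-Q_R\right).
\label{lower}
\ee
In particular, \emph{every reference flow has}
\be
0.989<{\cal H}<1.025 .
\ee

For small $Q$ the two bounds are $1-Q_R^2/2$ and $1+(1-4/\pi^2)Q_L^2$, up to $O(Q^4)$. Neither coefficient can be improved. Indeed, $P_1-K$ and its derivative are $O(Q^2)$, and $K$ has a unique nondegenerate maximum. Hence $\max P_1=P_1(0)+O(Q^4)$. Using ${\rm Re}\,J_2=|\hat q|^2/2$ we find, uniformly in the profile,
\be
{\cal H}=1+\tfrac12\,\overline{(1+\eta^2)|\hat q_L|^2-|\hat q_R+\eta\hat q_L|^2}+O(Q^4).
\label{second}
\ee
The upper coefficient is reached when $\hat q_L\to-Q_L$ and $\hat q_R\to Q_L\eta$, that is, for a narrow $q_L$ and a Lorentzian $q_R$. The lower one is reached for a narrow $q_R$ and a very broad $q_L$. Both are limits of monotonic flows built from Eq.~\eqref{recover}.

As a check, insert the leading-order amplitudes used in Ref.~\cite{fine}, which are $\hat q_R=\epsilon\hat K/2\kappa$ and $\hat q_L=-\epsilon'\hat K/2\kappa$ in its parameters. Equation~\eqref{second} then gives Eq.~(6.3) of that paper.

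There is also a bound at finite distance, where the peaks overlap. For uniform density $|w_+/w_-|=|\tanh\zeta|\le\tanh Q_<$. In Eq.~\eqref{GLR} write
\be
h=w_-e^{-i\omega u}(1+e_R),\qquad f'+\eta rg'=w_-'e^{-i\omega u'}(1+e_L).
\ee
Equation~\eqref{hdef} gives $|1+e_R|\le C_R$. Using $\alpha_R=\alpha_>\alpha_<+\beta_>\beta_<^*$ and Eq.~\eqref{norms},
\begin{align}
|e_R|&\le C_>(C_<-1)+2S_>S_<\le\tfrac32(C_R-1),\nonumber\\
|e_L|&\le C_L-1+S_L^2/C_L+2\eta S_LS_R/C_R .
\end{align}
For \emph{all} $x'<0<x$, then, ${\cal G}$ is the background~\eqref{vac} plus $w_-w_-'[K(u'-u)+{\cal E}]$, where
\be
\frac{|{\cal E}|}{K(0)}\le\tfrac32(C_R-1)+C_R\Big(C_L-1+\frac{S_L^2}{C_L}\Big)+\tfrac23S_LS_R .
\ee
For the reference flows the right side is less than $0.098$. This is a rigorous, profile-independent counterpart of the $10\%$ observed in Ref.~\cite{abfp}.

\subsection{Wings and the two flanking maxima}
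\label{wings}

Suppose that in each region $s^2q\to\nu$, $s^2\dot q\to0$ and $s^2\ddot q\to0$ as $s\to+\infty$. Profiles that flatten exponentially have $\nu=0$, while the arctangent profile has $\nu\ne0$. For a kernel $F$ put
\be
\lambda_\pm(F)=\lim_{\tau\to\pm\infty}\tau^2F(\tau).
\ee
We use the same symbol for the corresponding amplitude.

Consider an $l$-fold convolution of functions that are $O(1/(1+\tau^2))$ and have these limits, or consider the kernel of $J_l$. One of the $l$ variables has modulus at least $|\tau|/l$. Split the integral according to which variable is largest in modulus, and eliminate that one in favor of $\tau$. Then $\tau^2$ times the integrand is dominated by a constant times $l^2$ times the other $l-1$ factors.

The limits may therefore be taken under the integral. They may also be taken term by term, both in Eq.~\eqref{series} and in the geometric series for $t$. For convolutions this gives
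\be
\lambda_\pm(F*G)=\lambda_\pm(F)\,\hat G(0)+\hat F(0)\,\lambda_\pm(G).
\label{leib}
\ee
In $J_l$, the ordering of the variables and the decay of $q$ at the horizon leave only the region $s_l\to+\infty$. Thus
\be
\lambda_+(J_l)=\frac{\nu Z^{l-1}}{(l-1)!},\qquad \lambda_-(J_l)=0 .
\ee
It follows that $\lambda_+$ acts on $\alpha,\beta,t,r$ as $\nu\,\partial/\partial Z$ acts on their zero-frequency values, and it annihilates their conjugates. For $\lambda_-$ the roles are exchanged. Clearly $\lambda_\pm(K)=0$ and $\lambda_\pm(N)=1$.

It remains to treat Eq.~\eqref{Wp}. By the product rule of Sec.~V, the same argument applies to $d^2p/d\tau^2$. Its limits $\lambda_\pm$ must vanish, since otherwise $p$ would be unbounded. The range $y<1$ therefore contributes $o(\tau^{-2})$. The range $y>1$ is a convolution with a kernel of zero integral and $\lambda_\pm=-1$. Hence $\lambda_\pm(W*p)=-\hat p(0)$.

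For $\nu_R=\nu_L=0$ these rules give
\be
\lambda_\pm(P_1,P_2,P_3)=-\Gamma_0\,(\sinh Z_L\sinh Z_R,\ \cosh Z_L\sinh Z_R,\ \sinh Z_L\cosh Z_L).
\label{tails}
\ee
When $Z_LZ_R\ne0$, backscattering thus replaces the exponential wings of the main peak by $1/\tau^2$ wings.

For a monotonic flow with $Z_L\ne0$, both wings of $P_3$ have the sign opposite to its area~\eqref{areas}. \emph{The interior peak of every such flow is therefore flanked on each side by an extremum of the opposite sign.}

For general $\nu$, Eqs.~\eqref{P3} and~\eqref{leib} give
\begin{align}
\lambda_-(P_3)&=-\Gamma_0\sinh Z_L\left[\cosh Z_L-\kappa\nu_R\frac{\sinh\Delta}{\cosh Z_R}\right],\nonumber\\
\lambda_+(P_3)&=-\Gamma_0\left[\sinh Z_L\cosh Z_L-\kappa\nu_L\cosh2\Delta+\kappa\nu_R\frac{\cosh Z_L\cosh\Delta}{\cosh Z_R}\right].
\end{align}
The profile of Ref.~\cite{abfp} is $c^2=\frac58+\frac3{4\pi}\arctan\left(x/\sigma_v-\tan\frac\pi{12}\right)$. It has
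\be
\kappa=\frac{\cos^2(\pi/12)}{2\pi\sigma_v},\qquad \nu_R=\frac{6\sigma_v}{7\pi},\qquad \nu_L=-\frac{12\sigma_v}{5\pi}.
\ee
For every $\sigma_v$ this gives $\lambda_-(P_3)\simeq0.201$ and $\lambda_+(P_3)\simeq0.023$. Both are positive while the area is negative. So $P_3$ itself has two positive maxima, which survive arbitrarily far from the horizon and from the singularity at $x=x'$. The stronger wing is on the side nearer the horizon, where Ref.~\cite{abfp} reported the larger maximum.

\subsection{Recovery of the flow from the peaks}

We now drop the restriction on $C_R$ and $C_L$. The data are the shapes of the peaks. Each is known only up to a translation, since the travel times through the unknown profile are not given. The following statements hold.

\begin{enumerate}
\item[(a)] \emph{The shapes of $P_1$ and $P_2$ determine $\kappa$, and determine $q_R$ and $q_L$ up to their common translation. The Hawking spectrum may be used in place of $P_1$.}
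\item[(b)] \emph{Among flows with a given $\kappa$ for which $q_R$ and $q_L$ decay exponentially, the shape of $P_2$ alone suffices.}
\item[(c)] \emph{Each of $P_2$ and $P_3$ vanishes identically if and only if $cv_0$ is constant.}
\item[(d)] \emph{There are distinct smooth monotonic flows of uniform density with the same asymptotic speeds, surface gravity, Hawking spectrum and main peak.}
\end{enumerate}

For uniform density and known $v_0$, statement (a) or (b) gives $c(x)$ for all $x$ through Eq.~\eqref{recover}. In that case the $\kappa$ needed in (b) follows from the area of $P_2$ and the asymptotic speeds. For uniform coupling one has $c=c(0)e^{-2\zeta}$ and $v_0=c(0)e^{4\zeta}$. The profile then follows from $c(+\infty)$ and $\dot x=(c^2-v_0^2)/2c$.

The proof uses three facts. A tilde marks a second flow.

First, $|\alpha|$ determines $\alpha$. If $|\tilde\alpha|=|\alpha|$, then $\tilde\alpha/\alpha$ and its conjugate $\alpha/\tilde\alpha$ are both causal. The ratio is therefore constant, and it tends to $1$ at large $\omega$.

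Second, the ratio $r=-\beta/\alpha$ of either region determines its $q$. Fix $s$, put $t=1/\alpha$, and let $D={\rm diag}(e^{i\omega s/2},e^{-i\omega s/2})$. By Eq.~\eqref{jost},
\be
\Phi\equiv DM_<\begin{pmatrix}1&0\\ r&1\end{pmatrix}D^{-1}
=\begin{pmatrix}t\alpha_>&\chi\\ -te^{-i\omega s}\beta_>&\alpha_<\end{pmatrix}.
\ee
This matrix has causal entries and unit determinant. If $\tilde r=r$, then
\be
\tilde\Phi\Phi^{-1}=D\tilde M_<M_<^{-1}D^{-1}.
\ee
The left side has causal entries, and on the right side each entry is the conjugate of another. The matrix is therefore constant, and large $\omega$ shows that it is the identity. At $\omega=0$ we have $\beta_<=\sinh\zeta(s)$, so $\tilde\zeta=\zeta$.

Third, the two regions can be separated. Let $F_1$ and $F_2$ be holomorphic in the strip~\eqref{strip} and continuous up to the real axis. Then
\be
F_1+\eta F_2=0\ \text{ for real }\omega\quad\Longrightarrow\quad F_1=F_2=0 .
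\label{sep}
\ee
Indeed, $F_1+e^{-\pi\omega/\kappa}F_2$ vanishes on the positive axis. By Schwarz reflection it vanishes throughout the strip. The negative axis gives the same for $F_1+e^{\pi\omega/\kappa}F_2$. Subtracting the two proves Eq.~\eqref{sep}.

To prove (a), let $\hat P_0=\hat N\Gamma$. This is $2\pi|\omega|$ times the occupation number of the Hawking phonons. Equations~\eqref{hats}, \eqref{P} and~\eqref{XY} give
\be
(\hat P_0+\hat W)^2=\hat W^2+|\hat P_1|^2-|\hat P_2|^2 ,
\ee
which is a form of the unitarity relation among the three outgoing channels~\cite{mp}. The two shapes therefore determine $\hat P_0$. Since $C_R^{-2}\le\Gamma\le1$, the exponential decay rate of $\hat P_0$ gives $\kappa$. We then know $\Gamma$, hence $t$ by the first fact, and hence $Y$ up to a factor $e^{i\omega s_0}$.

A common translation of $q_R$ and $q_L$ multiplies $Y$ by just such a factor. So for two flows with the same data we may take $\tilde Y=Y$, that is,
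\be
(\tilde\beta_L-\beta_L)+\eta\,(\tilde r\tilde\alpha_L-r\alpha_L)=0 .
\ee
By Eqs.~\eqref{strip} and~\eqref{sep} both brackets vanish. The relation $|\alpha_L|^2=1+|\beta_L|^2$ and the first fact give $\tilde\alpha_L=\alpha_L$, and so $\tilde r=r$. The second fact now gives $\tilde q_R=q_R$ and $\tilde q_L=q_L$.

In case (b) all kernels decay exponentially. The amplitudes and their conjugates are then real analytic in $\omega$. We have $\hat P_2/\hat K=F_1+\eta F_2$ with $F_1=\beta_Lt^*$ and $F_2=\alpha_Lrt^*$. Continuation from the two half axes determines $F_1$ and $F_2$ separately. They satisfy
\be
|F_2|^2=(\Gamma+|F_1|^2)(1-\Gamma).
\ee
Two flows with the same data thus obey $(\Gamma-\tilde\Gamma)(1-|F_1|^2-\Gamma-\tilde\Gamma)=0$. The second factor tends to $-1$ at large $\omega$, so $\tilde\Gamma=\Gamma$ by analyticity. Statement (a) completes the proof.

For (c), note that $t$ and $X$ never vanish, by Eq.~\eqref{XY}. Either peak therefore vanishes exactly when $Y\equiv0$. By Eq.~\eqref{sep} this means $\beta_L=r=0$, and by the second fact it means $q_R=q_L=0$. Scattering inside the horizon can thus never cancel scattering outside it.

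For (d), choose a smooth $q>0$ that equals $\varepsilon e^{-\kappa|s|}$ at large $|s|$ and is not symmetric about any point. Set $q_R=-q_L=q$ in Eq.~\eqref{recover}. Then $\alpha_L=\alpha_R$ and $\beta_L=-\beta_R$, so
\be
\hat P_1=\hat K+\hat N\,(1-\Gamma).
\ee
Now replace $q(s)$ by $q(-s)$. Reversing the order of the variables in Eq.~\eqref{series} shows that $\beta_R$ becomes $\beta_R^*$. Hence $\Gamma$, $\hat P_0$ and $P_1$ are unchanged, as are $\kappa$, $Z_R$ and $Z_L$. The two profiles $c(x)$ differ, because $q(-s)$ is not a translate of $q(s)$.

\section{Conclusions}

We have obtained the three correlation peaks for a general one-dimensional acoustic black hole, to all orders in backscattering. Their areas are fixed by the surface gravity and by the values of $cv_0$ at the horizon and at the two ends. For monotonic flows the same three values confine the relative height of the main peak to the interval given by Eqs.~\eqref{upper} and~\eqref{lower}. The side maxima of the interior peak follow from its algebraic wings.

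The main peak is thus insensitive to the details of the profile and cannot identify it. The weak peak across the horizon supplies all the missing information. The sensitivity to the profile noticed in Ref.~\cite{traces} is complete: two different flows of uniform density with the same asymptotic speeds never share both peaks.

These results concern the hydrodynamic theory in the Unruh state. They do not include dispersion or a thermal population of incoming phonons, either of which will modify the peaks in an experiment. The height bounds are proved optimal only to second order. The recovery of the profile is a uniqueness theorem based on analytic continuation, and we have not established its stability against noise.

\begin{thebibliography}{99}
\bibitem{unruh81} W.~G.~Unruh, Phys. Rev. Lett. {\bf 46}, 1351 (1981).
\bibitem{lrr} C.~Barcel\'o, S.~Liberati and M.~Visser, Living Rev. Relativity {\bf 14}, 3 (2011).
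\bibitem{hawking} S.~W.~Hawking, Nature {\bf 248}, 30 (1974).
\bibitem{bffrc} R.~Balbinot, A.~Fabbri, S.~Fagnocchi, A.~Recati and I.~Carusotto, Phys. Rev. A {\bf 78}, 021603 (2008).
\bibitem{cfrbf} I.~Carusotto, S.~Fagnocchi, A.~Recati, R.~Balbinot and A.~Fabbri, New J. Phys. {\bf 10}, 103001 (2008).
\bibitem{mp} J.~Macher and R.~Parentani, Phys. Rev. A {\bf 80}, 043601 (2009).
\bibitem{rpc} A.~Recati, N.~Pavloff and I.~Carusotto, Phys. Rev. A {\bf 80}, 043603 (2009).
\bibitem{exp} J.~Steinhauer, Nat. Phys. {\bf 12}, 959 (2016); J.~R.~M.~de Nova, K.~Golubkov, V.~I.~Kolobov and J.~Steinhauer, Nature {\bf 569}, 688 (2019).
\bibitem{abfp} P.~R.~Anderson, R.~Balbinot, A.~Fabbri and R.~Parentani, Phys. Rev. D {\bf 87}, 124018 (2013), arXiv:1301.2081.
\bibitem{ir} P.~R.~Anderson, R.~Balbinot, A.~Fabbri and R.~Parentani, arXiv:1404.3224; P.~R.~Anderson, A.~Fabbri and R.~Balbinot, arXiv:1501.01953.
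\bibitem{cw} A.~Coutant and S.~Weinfurtner, arXiv:1707.09664.
\bibitem{lrcp} P.-\'E.~Larr\'e, A.~Recati, I.~Carusotto and N.~Pavloff, arXiv:1110.4464.
\bibitem{fine} P.~R.~Anderson, R.~Balbinot, R.~A.~Dudley, A.~Fabbri, A.~Peake and D.~Pe\~nalver, arXiv:2410.03629.
\bibitem{traces} P.~R.~Anderson, R.~Balbinot, R.~A.~Dudley and A.~Fabbri, arXiv:2410.02700.
\bibitem{inverse} S.~H.~V\"olkel, R.~Konoplya and K.~D.~Kokkotas, arXiv:1902.07611; S.~Albuquerque, S.~H.~V\"olkel, K.~D.~Kokkotas and V.~B.~Bezerra, arXiv:2309.11168.
\bibitem{eskin} G.~Eskin, arXiv:1306.0149.
\bibitem{sf} C.~F.~Schmidt and S.~Floerchinger, arXiv:2611.13871.
\bibitem{bremmer} H.~Bremmer, Commun. Pure Appl. Math. {\bf 4}, 105 (1951). For an application to subcritical analogue flows see A.~Coutant and S.~Weinfurtner, arXiv:1603.02746.
\bibitem{visser} M.~Visser, Phys. Rev. A {\bf 59}, 427 (1999).
\bibitem{zs} V.~E.~Zakharov and A.~B.~Shabat, Sov. Phys. JETP {\bf 37}, 823 (1973); L.~D.~Faddeev and L.~A.~Takhtajan, {\it Hamiltonian Methods in the Theory of Solitons} (Springer, 1987).
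\bibitem{sg} I.~E.~Segal and R.~W.~Goodman, J. Math. Mech. {\bf 14}, 629 (1965).
\bibitem{unruh76} W.~G.~Unruh, Phys. Rev. D {\bf 14}, 870 (1976).
\bibitem{pw} R.~E.~A.~C.~Paley and N.~Wiener, {\it Fourier Transforms in the Complex Domain} (American Mathematical Society, 1934).
\end{thebibliography}

\end{document}
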